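\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\HFLhat}{\widehat{\mathit{HFL}}}
\newcommand{\HFL}{\mathit{HFL}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\cHFL}{\mathcal{HFL}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title{Algebraically split L-space links and the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

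\begin{abstract}
We classify the links in $S^3$ such that $+1$ surgery on every sublink is an L-space homology sphere. They are the split unions of unknots, right-handed trefoils, Whitehead links and Borromean rings. Equivalently, they are the algebraically split L-space links in which each component has genus at most one in the complement of the others. An L-space link is of this form as soon as its sublinks with at most four components are, and the number four is optimal. Without the genus bound, we construct non-split L-space links with any number of components, all of whose two-component sublinks are trivial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A rational homology 3-sphere $Y$ is an \emph{L-space} if $\HFhat(Y)$ has dimension $|H_1(Y;\Z)|$ over $\F=\Z/2$. A link in $S^3$ is an \emph{L-space link} if all sufficiently large integral surgeries on it are L-spaces.

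Ozsv\'ath and Szab\'o \cite{OSlens} showed that the Alexander polynomial of an L-space knot determines its knot Floer complex. Borodzik, Liu and Zemke \cite{BLZ} extended this to plumbed L-space links, by proving that the link Floer complex is \emph{formal}, that is, a free resolution of its homology. Chen, Zemke and Zhou \cite{CZZ} proved formality for all L-space links with two components. Recently, Hendricks, Stoffregen and Zemke \cite{HSZ} showed that it fails for the Borromean rings.

The Borromean rings are \emph{algebraically split}: all pairwise linking numbers vanish. In this respect they are at the opposite extreme from algebraic links. They are also the third member of a short sequence. The trefoil, the Whitehead link and the Borromean rings all have the Poincar\'e sphere as their $+1$ surgery. Ghiggini \cite{Ghiggini} proved that this surgery characterizes the trefoil among knots. Gorsky, Lidman, Liu and Moore \cite{GLLM} characterized the other two among Brunnian L-space links.

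In this paper, we remove the Brunnian hypothesis and allow any number of components. We also show that the resulting list does not exhaust the algebraically split L-space links, even when all components are unknotted.

\subsection{The classification}

Let $T$ be the right-handed trefoil, and put $P=S^3_{+1}(T)$. Let $W$ be the Whitehead link, with the chirality for which $+1$ surgery on one component turns the other into $T$.

\begin{define}
A link is \emph{standard} if it is a split union of copies of the unknot, $T$, $W$ and the Borromean rings.
\end{define}

Given $L=K_1\cup\dots\cup K_n$ and $I\subseteq[n]=\{1,\dots,n\}$, we write $L_I$ for the corresponding sublink. We write $Y_I$ for the result of $+1$ surgery on all components of $L_I$.

\begin{thm}\label{thm:main}
For a link $L\subset S^3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\HFhat(Y_I)\cong\F$ for every $I\subseteq[n]$.
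\item[(b)] $L$ is an algebraically split L-space link, and each component bounds a Seifert surface of genus at most one disjoint from the other components.
\item[(c)] $L$ is an L-space link, and every sublink with at most four components is standard.
\item[(d)] $L$ is standard.
\end{enumerate}
\end{thm}

In particular, a non-split link satisfying (a) or (b) has at most three components. The theorem also identifies the source of non-formality in this class.

\begin{cor}\label{cor:formal}
Suppose that $L$ satisfies the conditions of Theorem~\ref{thm:main}. Then the link Floer complex $\cCFL(L)$ is formal if and only if no split factor of $L$ is the Borromean rings.
\end{cor}

\subsection{Links with many components}

There are no non-trivial Brunnian L-space links with four or more components \cite{GLLM}. Together with Theorem~\ref{thm:main}, this might suggest that a non-split, algebraically split L-space link always has at most three components. This is false.

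\begin{thm}\label{thm:examples}
For every $n\ge3$ there is a non-split $n$-component L-space link all of whose two-component sublinks are unlinks. For $n=4$, it may be chosen so that it is not standard, although all its proper sublinks are. Hence the number four in Theorem~\ref{thm:main}(c) cannot be lowered.
\end{thm}

\begin{rem}
These results fall short of the two general problems behind them. They do not describe the link Floer complex of an arbitrary L-space link. Nor do they settle the conjecture of Ozsv\'ath and Szab\'o that every L-space homology sphere is a connected sum of Poincar\'e spheres. What Theorem~\ref{thm:main} adds to earlier work is the identification of the link, with no restriction on its number of components. The identification of the individual split factors is taken from \cite{Ghiggini,GLLM}.
\end{rem}

\begin{question}
Are the Borromean rings the only non-trivial Brunnian L-space link with three components?
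\end{question}

\subsection{Structure of the paper}
Section~\ref{sec:background} collects the results that we use from Floer theory and sutured manifold theory. In Section~\ref{sec:casson} we compute the Casson invariants of the manifolds $Y_I$, and obtain a partition of the components of $L$. Section~\ref{sec:splitting} shows that this partition is realized by splitting spheres. In Section~\ref{sec:proof} we treat condition (c) using the $H$-function, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:formal}. The examples are constructed in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

In this section we recall some facts about L-space surgeries, the $H$-function and reducible surgeries. Throughout, \emph{homology sphere} means integer homology sphere.

\subsection{L-space surgeries}

\begin{lem}\label{lem:triangle}
Let $K$ be a null-homologous knot in an L-space $Y$, and let $p\ge1$ be an integer.
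\begin{enumerate}
\item If $Y_p(K)$ is an L-space, then so is $Y_{p+1}(K)$.
\item If $Y_{p+1}(K)$ is an L-space and $g(K)\le1$, then $Y_p(K)$ is an L-space.
\end{enumerate}
\end{lem}
\begin{proof}
The manifolds $Y$, $Y_p(K)$ and $Y_{p+1}(K)$ fit into a surgery exact triangle, and
\[
|H_1(Y_{p+1}(K))|=|H_1(Y_p(K))|+|H_1(Y)|.
\]
This gives (1). In case (2), the trace of the $p$-surgery contains a torus of positive square. Such a cobordism induces the zero map on $\HFhat$ by \cite[Proposition 2.1]{LS}. The dimensions in the triangle are therefore additive, and (2) follows.
\end{proof}

\begin{lem}\label{lem:cube}
Let $L$ be algebraically split, let $J\subseteq[n]$, and fix positive integral framings on the components outside $J$. Suppose that we obtain an L-space for every choice of coefficients in $\{1,\infty\}$ on $L_J$. Then we obtain an L-space for every choice of coefficients in $\Z_{\ge1}\cup\{\infty\}$ on $L_J$.
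\end{lem}
\begin{proof}
Each component is null-homologous in any surgery on the others. Apply Lemma~\ref{lem:triangle}(1) to the components of $L_J$, one at a time.
\end{proof}

The following is due to Ozsv\'ath and Szab\'o \cite{OSlens,OSrational}. It is stated there for $S^3$, but the proofs use only that the ambient manifold is an L-space homology sphere, together with genus detection.

\begin{prop}\label{prop:genus}
Let $K$ be a knot in an L-space homology sphere $Y$, and suppose that $Y_1(K)$ is an L-space. Then either $K$ bounds a disk, or
\[
g(K)=1,\qquad \Delta_K(t)=t-1+t^{-1},\qquad \HFKhat(Y,K,1)\cong\F.
\]
\end{prop}

When $Y=S^3$, the second case occurs only for $K=T$ \cite{Ghiggini}. We also use that $S^3_{1/k}(T)$ is an L-space only for $k\in\{0,1\}$. For links we need the following result.

\begin{thm}[\cite{GLLM}]\label{thm:GLLM}
Let $L$ be an algebraically split L-space link with two or three components, all of whose proper sublinks are unlinks. If $+1$ surgery on all components of $L$ gives $P$, then $L$ is $W$ or the Borromean rings.
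\end{thm}

\subsection{The $H$-function}

Let $L$ be an algebraically split L-space link. Its sublinks are L-space links \cite{Liu}. For $s\in\Z^n$, the subcomplex $\mathfrak A^-(s)$ of the link Floer complex has homology $\F[U]$, with generator in grading $-2H_L(s)$. The inclusion $\mathfrak A^-(s-e_i)\to\mathfrak A^-(s)$ induces multiplication by $U^{H_L(s-e_i)-H_L(s)}$.

Let $O$ be the $n$-component unlink, so that $H_O(s)=\sum_i\max(0,-s_i)$, and put $h_L=H_L-H_O$. The following properties are known; see \cite{GN,BG,GLLM}.
\begin{enumerate}
\item[(H1)] $h_L(-s)=h_L(s)\ge0$.
\item[(H2)] $h_L$ does not increase when one coordinate moves away from $0$.
\item[(H3)] For $|s_i|\gg0$, the function $h_L$ agrees with $h_{L\setminus K_i}$, evaluated on the remaining coordinates.
\end{enumerate}

Set $h_\emptyset=0$, and define $h'_L$ by M\"obius inversion, so that
\begin{equation}\label{eq:mobius}
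h_L(s)=\sum_{I\subseteq[n]}h'_{L_I}(s_I).
\end{equation}
By (H1) and (H3), $h'_L$ is even and has finite support. For $n\ge2$, the formula of Gorsky and N\'emethi \cite{GN} reads
\begin{equation}\label{eq:alex}
\Delta_L(t_1,\dots,t_n)\doteq\prod_{i=1}^n(1-t_i)\cdot\sum_s h'_L(s)\,t^s .
\end{equation}
Thus $h'_L=0$ if $L$ is split, and also if $L$ is the unknot. If $L$ is $T$, $W$ or the Borromean rings, then $h'_L$ is the indicator function of the origin.

By \eqref{eq:alex}, the sum $\sum_s h'_L(s)$ is, up to sign, the coefficient of $z^{n+1}$ in the Conway polynomial of $L$. Hoste \cite{Hoste} proved that this coefficient vanishes for algebraically split links with at least four components. Therefore
\begin{equation}\label{eq:sum}
\sum_s h'_L(s)=0\qquad\text{if } n\ge4.
\end{equation}

\subsection{Norm-reducing and reducible fillings}

\begin{thm}[Gabai, {\cite[Corollary 2.4]{Gabai}}]\label{thm:gabai}
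Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is a union of tori. Let $S$ be a Thurston norm minimizing surface disjoint from a boundary component $\partial_0M$. Then $S$ remains norm minimizing in all Dehn fillings of $\partial_0M$, with at most one exception.
\end{thm}

\begin{thm}[Scharlemann, {\cite[Theorem 6.1]{Scharlemann}}]\label{thm:schar}
Let $M$ be a compact, orientable, irreducible and $\partial$-irreducible 3-manifold. Let $\alpha\neq\beta$ be slopes on a torus component of $\partial M$. Suppose that $M(\alpha)$ has compressible boundary, or contains a sphere that bounds no rational homology ball. If $M(\beta)$ is reducible, then $\beta$ is the slope of a cabling annulus. In particular, $M(\beta)$ has a non-trivial lens space summand.
\end{thm}

In our applications $M(\beta)$ is a connected summand of a submanifold of a homology sphere. The conclusion of Theorem~\ref{thm:schar} is then impossible.

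\section{The Casson invariant on the surgery cube}\label{sec:casson}

In this section we show that condition (a) determines the function $I\mapsto\lambda(Y_I)$, up to the choice of a collection of disjoint subsets of $[n]$.

\subsection{Seifert matrices}

Let $L$ be algebraically split. We normalize the Casson invariant by $\lambda(P)=1$. For $i\notin I$, put
\[
g_i(I)=\lambda(Y_{I\cup\{i\}})-\lambda(Y_I).
\]
By Casson's surgery formula, $g_i(I)$ is the coefficient of $z^2$ in the Conway polynomial of $K_i\subset Y_I$. Let $\sigma_i(I)$ be the signature of this knot, with the convention $\sigma(T)=-2$. Define integers $a_J$ by $\lambda(Y_I)=\sum_{J\subseteq I}a_J$, so that
\begin{equation}\label{eq:gi}
g_i(I)=\sum_{J\subseteq I}a_{J\cup\{i\}}.
\end{equation}
The first part of the next lemma goes back to Hoste \cite{Hoste} and Cochran \cite{Cochran}.

\begin{lem}\label{lem:seifert}
\leavevmode
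\begin{enumerate}
\item $a_J\ge0$ if $|J|=3$, and $a_J=0$ if $|J|\ge4$.
\item $\sigma_i(I)\le\sigma_i(\emptyset)$ whenever $i\notin I$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a Seifert surface $F$ for $K_i$ disjoint from the other components. Let $\gamma$ be its genus and $V$ its Seifert matrix in $S^3$. Let $v_j$ be the vector of linking numbers of $K_j$ with the chosen basis of $H_1(F)$. The Seifert matrix of $F$ in $Y_I$ is
\[
V_I=V-\sum_{j\in I}v_jv_j^{\mathsf T}.
\]
We subtract a positive semidefinite form, so the signature cannot increase. This proves (2).

Write $V_I=S_I+\Omega/2$, with $S_I$ symmetric and $\Omega=V-V^{\mathsf T}$. Then $\det\Omega=1$. Put $z=t^{1/2}-t^{-1/2}$ and $w=t^{1/2}+t^{-1/2}$, so that $w^2=4+z^2$. The Conway polynomial of $K_i\subset Y_I$ is
\[
\det\Big(zS_I+\frac w2\Omega\Big)=\Big(1+\frac{z^2}{4}\Big)^{\gamma}\det\Big(1+\frac{2z}{w}\Omega^{-1}S_I\Big).
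\]
Since $\tr(\Omega^{-1}S_I)=0$, we obtain
\[
g_i(I)=\frac\gamma4-\frac12\tr\big((\Omega^{-1}S_I)^2\big).
\]
This is a polynomial of degree at most two in the indicator variables $x_j$ of $I$. For $j\ne k$, the coefficient of $x_jx_k$ is
\[
-(v_j^{\mathsf T}\Omega^{-1}v_k)(v_k^{\mathsf T}\Omega^{-1}v_j)=(v_j^{\mathsf T}\Omega^{-1}v_k)^2\ge0.
\]
Comparing with \eqref{eq:gi} gives (1).
\end{proof}

\subsection{Blocks}

Suppose now that $L$ satisfies (a). Then $1-\lk(K_i,K_j)^2=\pm1$ for all $i\neq j$, so $L$ is algebraically split. By Proposition~\ref{prop:genus}, $g_i(I)$ lies in $\{0,1\}$ and equals the genus of $K_i\subset Y_I$. Each $K_i\subset S^3$ is the unknot or $T$. Lemma~\ref{lem:seifert}(2) therefore gives
\begin{equation}\label{eq:sigma}
\sigma_i(I)\le0\qquad\text{for all } i\notin I.
\end{equation}

\begin{prop}\label{prop:blocks}
If $L$ satisfies (a), there is a collection $\cB$ of pairwise disjoint, non-empty subsets of $[n]$, each with at most three elements, such that
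\[
\lambda(Y_I)=\#\{B\in\cB: B\subseteq I\}.
\]
\end{prop}
\begin{proof}
Fix $i$. We claim that at most one $a_J$ with $i\in J$ is non-zero, and that it equals $1$.

Suppose first that $K_i=T$. Then $\sigma_i(I)\le-2$ for all $I$, so $K_i$ bounds a disk in no $Y_I$. Thus $g_i\equiv1$, and the claim follows from \eqref{eq:gi}.

Otherwise $K_i$ is unknotted. Then $a_{\{i\}}=0$ and $a_{\{i,j\}}=g_i(\{j\})\ge0$. By Lemma~\ref{lem:seifert}(1), all $a_J$ with $i\in J$ are non-negative integers. Their sum is $g_i([n]\setminus\{i\})\le1$, which proves the claim.

We may now take $\cB=\{J:a_J=1\}$.
\end{proof}

We call the members of $\cB$ \emph{blocks}. Distinct indices $i$ and $j$ are \emph{unrelated} if no block contains both. In that case
\begin{equation}\label{eq:unrelated}
g_i(I\cup\{j\})=g_i(I)\qquad\text{for all } I\subseteq[n]\setminus\{i,j\}.
\end{equation}

\section{Splitting spheres}\label{sec:splitting}

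The goal of this section is the following result.

\begin{prop}\label{prop:split}
Suppose that $L$ satisfies (a), and that $i$ and $j$ are unrelated. Then some sphere in $S^3\setminus L$ separates $K_i$ from $K_j$.
\end{prop}

We first separate $K_i$ from $K_j$ in each $Y_I$, and then drill out the remaining components one at a time. All manifolds below lie in homology spheres, so every sphere is separating. Two boundary components are separated by a sphere exactly when they belong to different prime factors.

\subsection{Two components}

\begin{lem}\label{lem:two}
Under the hypotheses of Proposition~\ref{prop:split}, the link $K_i\cup K_j\subset Y_I$ is split for every $I\subseteq[n]\setminus\{i,j\}$.
\end{lem}
\begin{proof}
Suppose not. Write the exterior as $M\#Z$, where $Z$ is closed and $M$ is irreducible and contains both boundary tori. An irreducible manifold with a compressible boundary torus is a solid torus. Hence $M$ is $\partial$-irreducible. After exchanging $i$ and $j$ if necessary, we may assume that $g_i(I)\le g_j(I)$.

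For $r\in\{\infty,1\}$, let $M(r)$ be the filling of $M$ along the torus of $K_j$. Choose a Seifert surface $S\subset M$ for $K_i$ of minimal genus. It is norm minimizing, and it is not a disk. By \eqref{eq:unrelated}, the genus of $K_i$ equals $g_i(I)$ in both fillings. By Theorem~\ref{thm:gabai}, $S$ remains norm minimizing in at least one of them. It follows that
\[
g(S)=g_i(I)=1,\qquad\text{and hence}\qquad g_j(I)=1.
\]

Let $N$ be $M$ cut along $S$. It is irreducible, and its boundary consists of a genus two surface and the torus of $K_j$. Write $N(r)=N'_r\#Z_r$, where $Z_r$ is closed and $N'_r$ is irreducible.

\emph{Step 1: $N'_r$ is a handlebody, and one of $Z_\infty$, $Z_1$ is not $S^3$.}
Regluing $N'_r$ along $S$ gives the irreducible exterior of a genus one knot $K'_r$ in a homology sphere $Y'_r$. We have
\[
Y_I=Y'_\infty\#Z_\infty\#Z,\qquad Y_{I\cup\{j\}}=Y'_1\#Z_1\#Z.
\]
Both $Y'_r$ and the $+1$ surgery on $K'_r$ are summands of L-spaces, so they are L-spaces. By Proposition~\ref{prop:genus} and fibredness detection \cite{Ghiggini,Ni}, the knot $K'_r$ is fibred. Hence $N'_r\cong S\times[0,1]$ is a handlebody.

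The monodromy of $K'_r$ has trace one. Its exterior is therefore that of a trefoil, and $K'_r$ is the core of $1/k$ surgery on $T$ or on its mirror, for some $k\in\Z$. This surgery does not change the Seifert form, so \eqref{eq:sigma} rules out the mirror. The $+1$ surgery on $K'_r$ is then $S^3_{1/(k+1)}(T)$. Since both $S^3_{1/k}(T)$ and $S^3_{1/(k+1)}(T)$ are L-spaces, we have $k=0$. Thus $Y'_r=S^3$ for both values of $r$, and
\[
\lambda(Z_1)-\lambda(Z_\infty)=\lambda(Y_{I\cup\{j\}})-\lambda(Y_I)=g_j(I)=1.
\]
In particular, $Z_1$ and $Z_\infty$ are not both $S^3$.

\emph{Step 2: a contradiction.}
Cut $N$ along a maximal system of compressing disks for its genus two boundary. Let $N_0$ be the piece containing the torus of $K_j$. It is irreducible and $\partial$-irreducible. It has a further boundary component, which is not a sphere because $N_0$ is irreducible.

The manifold $N(r)$ is obtained from $N_0(r)$ and some irreducible manifolds with boundary by attaching 1-handles. By Step~1 and uniqueness of prime decompositions, $N_0(r)$ is the connected sum of $Z_r$ with a handlebody of positive genus. So both fillings of $N_0$ have compressible boundary, and at least one of them is reducible. By Theorem~\ref{thm:schar}, that filling has a non-trivial lens space summand. This is impossible in a homology sphere.
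\end{proof}

\subsection{Drilling}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
For disjoint subsets $A,I\subseteq[n]\setminus\{i,j\}$, let $M_{A,I}$ be the exterior of $K_i\cup K_j\cup L_A$ in $Y_I$. We show by induction on $|A|$ that a sphere in $M_{A,I}$ separates $K_i$ from $K_j$, for every $I$. The case $A=\emptyset$ is Lemma~\ref{lem:two}. The case $A=[n]\setminus\{i,j\}$ is the proposition.

Suppose that $k\in A$, and that the tori of $K_i$ and $K_j$ lie in the same prime factor $M$ of $M_{A,I}$. Then $M$ is irreducible and $\partial$-irreducible. Filling the torus of $K_k$ with slope $\infty$ gives $M_{A\setminus\{k\},I}$, and filling it with slope $1$ gives $M_{A\setminus\{k\},I\cup\{k\}}$. By induction, $K_i$ and $K_j$ are separated by a sphere in both manifolds.

Consequently the torus of $K_k$ lies in $M$, and both $M(\infty)$ and $M(1)$ contain a sphere separating $K_i$ from $K_j$. Each side of such a sphere contains a boundary torus, so the sphere bounds no rational homology ball. Theorem~\ref{thm:schar} now produces a lens space summand of $M(1)$, which is again impossible.
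\end{proof}

\section{Proof of the classification}\label{sec:proof}

In this section we first show that condition (c) determines the $H$-function. We then assemble the proof of Theorem~\ref{thm:main}.

\subsection{Small sublinks determine the $H$-function}

\begin{lem}\label{lem:parity}
Let $L$ be an L-space link with $n\ge5$ components, all of whose proper sublinks are standard. Then $H_L(s-e_i)=H_L(s)$ whenever $s_i\ge2$.
\end{lem}
\begin{proof}
The link is algebraically split, since its two-component sublinks are standard. Let $\cB$ be the set of $I\subseteq[n]$ such that $L_I$ is $T$, $W$ or the Borromean rings. Put
\[
m(s)=\#\{B\in\cB: s_B=0\}.
\]
By \eqref{eq:mobius} and \eqref{eq:alex}, we have $h_L=m+h'_L$. We will show that $h'_L=0$.

We first find an index $i_0$ lying in at most one member of $\cB$. If two distinct members intersect, their union does not index a standard link, so it must be $[n]$. This forces $n=5$, and the two members are, say, $\{1,2,3\}$ and $\{3,4,5\}$. A further member containing $1$ would have to be $\{1,4,5\}$. That set meets $\{3,4,5\}$, and their union has only four elements, which is excluded. So we may take $i_0=1$. If no two members intersect, any index will do.

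Let $s\ne0$, and choose $k$ with $s_k\ne0$. Members of $\cB$ containing $k$ do not contribute to $m(s)$. Moving $s_k$ away from zero, we obtain from (H2) and (H3) that
\[
h_L(s)\ge h_{L\setminus K_k}(s_{[n]\setminus\{k\}})=m(s).
\]
Thus $h'_L(s)\ge0$ for all $s\ne0$. At the origin, the same argument gives
\[
h_L(0)\ge h_{L\setminus K_{i_0}}(0)\ge m(0)-1,
\]
so $h'_L(0)\ge-1$.

On the other hand, \eqref{eq:sum} gives $h'_L(0)=-\sum_{s\neq0}h'_L(s)$. This number is non-positive. It is also even, because $h'_L(-s)=h'_L(s)$. Hence it is zero, and all terms of the sum vanish.

We conclude that $H_L=H_O+m$. This function does not depend on $s_i$ in the range $s_i\ge1$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $L$ be an algebraically split L-space link with no split unknotted component. Suppose that $H_L(s-e_i)=H_L(s)$ whenever $s_i\ge2$. Then $K_i$ bounds a Seifert surface of genus at most one in the complement of the other components.
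\end{lem}
\begin{proof}
For $s_i\ge2$, the inclusion $\mathfrak A^-(s-e_i)\to\mathfrak A^-(s)$ is a quasi-isomorphism. The group $\HFL^-(L,s)$ is the homology of the total complex of the cube of inclusions among the $\mathfrak A^-(s-e_J)$, for $J\subseteq[n]$. It therefore vanishes when $s_i\ge2$. The group $\HFLhat(L,s)$ is the homology of an iterated mapping cone of the complexes computing $\HFL^-(L,s+e_J)$, so it vanishes in the same range. By symmetry, $\HFLhat(L)$ is supported in $|s_i|\le1$.

Let $\xi_i$ be the class of a Seifert surface for $K_i$ in the exterior of $L$, and let $x$ denote the Thurston norm. For links with no split unknotted component, Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OSnorm} prove that
\[
x(\xi_i)+1=2\max\{|s_i|:\HFLhat(L,s)\ne0\}.
\]
Thus $x(\xi_i)\le1$. Take a norm minimizing representative with essential boundary. It has no disk components. Joining adjacent, oppositely oriented boundary curves by annuli leaves a single boundary curve, the longitude of $K_i$, and does not increase the norm. The component with boundary is the required surface.
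\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(d)$\Rightarrow$(a),(b),(c). Sublinks of standard links are standard, and each $Y_I$ is a connected sum of copies of $P$. This gives (a). Lemma~\ref{lem:cube} then shows that $L$ is an L-space link, which gives (c). The genus one surfaces required in (b) are visible in the usual diagrams.

(b)$\Rightarrow$(a). Choose $N\ge1$ so that every surgery on $L$ with coefficients in $\Z_{\ge N}\cup\{\infty\}$ is an L-space. This is possible because sublinks of $L$ are L-space links. Suppose inductively that the first $k$ coefficients may be taken anywhere in $\Z_{\ge1}\cup\{\infty\}$, with the others in $\Z_{\ge N}\cup\{\infty\}$. In any such surgery on the components other than $K_{k+1}$, the knot $K_{k+1}$ is null-homologous and has genus at most one. Repeated use of Lemma~\ref{lem:triangle}(2) lowers its coefficient from $N$ to $1$. After $n$ steps we obtain (a).

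(a)$\Rightarrow$(d). By Propositions~\ref{prop:blocks} and~\ref{prop:split}, $L$ is the split union of the links $L_B$, for $B\in\cB$, and of the individual components that belong to no block. The latter have $g_i(\emptyset)=0$, so they are unknots. If $|B|=1$, then $L_B=T$.

Suppose that $|B|$ is $2$ or $3$. The components of $L_B$ are unknotted. The proper sublinks of $L_B$ satisfy (a) and have no blocks. By Proposition~\ref{prop:split}, they are unlinks. For $i\in B$ we therefore have $Y_{B\setminus\{i\}}=S^3$. In this manifold $K_i$ has genus one and an L-space $+1$ surgery, so it is $T$. Hence $Y_B=P$. Finally, $L_B$ is an L-space link by Lemma~\ref{lem:cube}. Theorem~\ref{thm:GLLM} now shows that it is $W$ or the Borromean rings.

(c)$\Rightarrow$(d). We use induction on $n$. There is nothing to prove for $n\le4$. For $n\ge5$, the proper sublinks of $L$ satisfy (c), so they are standard. If $L$ has a split unknotted component, then $L$ is standard. Otherwise Lemmas~\ref{lem:parity} and~\ref{lem:norm} show that $L$ satisfies (b), which implies (d) by the above. \qed

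\subsection{Formality}

Recall that $\cCFL(L)$ is a free complex over $\F[U_1,V_1,\dots,U_n,V_n]$. Its homology is denoted $\cHFL(L)$.

\begin{proof}[Proof of Corollary~\ref{cor:formal}]
Let $r(L)=\dim\HFLhat(L)$, and let $b(L)$ be the total rank of a minimal free resolution of $\cHFL(L)$. If $\cCFL(L)$ is formal, then $b(L)=r(L)$.

Let $L'$ and $L''$ be L-space links. Choose a component of each, with variables $U',V'$ and $U'',V''$, and put $f=U'V'+U''V''$. By the K\"unneth formula \cite{OSlinks}, $\cCFL(L'\sqcup L'')$ is the mapping cone of $f$ on $\cCFL(L')\otimes_\F\cCFL(L'')$. The module $\cHFL(L')\otimes_\F\cHFL(L'')$ is free over $\F[U'V',U''V'']$, so $f$ acts injectively on it. Applying the same cone construction to minimal free resolutions therefore gives a minimal free resolution of $\cHFL(L'\sqcup L'')$. It follows that a split union of formal L-space links is formal, and that $b/r$ is multiplicative under split union.

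The unknot, $T$ and $W$ are formal \cite{OSlens,CZZ}. For the Borromean rings, $b=66$ and $r=64$ \cite{HSZ}. A standard link with $k$ Borromean factors thus has $b/r=(33/32)^k$, and it is formal exactly when $k=0$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. The examples come from L-space knots related by independent crossing changes.

\subsection{Crossing circles}

A \emph{crossing circle} at a crossing of a knot $K$ bounds a small disk that meets $K$ in two points of opposite sign, one on each strand. At a negative crossing, $+1$ surgery on the crossing circle changes the crossing to a positive one.

\begin{prop}\label{prop:construction}
Let $c_1,\dots,c_m$ be crossing circles at distinct negative crossings of a diagram of $K$. For $J\subseteq[m]$, let $K^J$ be the knot obtained by changing the crossings indexed by $J$. If every $K^J$ has a positive L-space surgery, then $K\cup c_1\cup\dots\cup c_m$ is an algebraically split L-space link.
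\end{prop}
\begin{proof}
The circles bound disjoint disks, and all linking numbers vanish. Give $K$ a large framing $N$. Give $c_j$ the coefficient $1$ for $j\in J$, and the coefficient $\infty$ otherwise. The result is $S^3_N(K^J)$, which is an L-space for every $J$ once $N$ is large enough. Now apply Lemma~\ref{lem:cube}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}

Let $m=n-1\ge2$. Start with the closure of the 2-braid $\sigma_1^{2m-1}$, and make $m$ of its crossings negative. The resulting knot $K$ is the closure of $\sigma_1^{-1}$, so it is unknotted. Let $c_1,\dots,c_m$ be crossing circles at the negative crossings, and put
\[
L^{(n)}=K\cup c_1\cup\dots\cup c_m.
\]
Then $K^J=T(2,2|J|-1)$. This is the unknot for $|J|\le1$, and a positive torus knot for $|J|\ge2$. By Proposition~\ref{prop:construction}, $L^{(n)}$ is an L-space link.

Consider a sublink $K\cup c_i\cup c_j$ with $i\ne j$. The $+1$ surgery on all three components is $S^3_{+1}(T)=P$, and the $+1$ surgery on any proper sublink is $S^3$. By Theorem~\ref{thm:main}, this sublink is the Borromean rings. It follows that every two-component sublink of $L^{(n)}$ is an unlink. It also follows that $L^{(n)}$ is non-split, since a splitting sphere would split one of these Borromean sublinks.

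For $n=4$, each three-component sublink of $L^{(4)}$ is the Borromean rings or the unlink $c_1\cup c_2\cup c_3$. So all proper sublinks are standard. The link $L^{(4)}$ itself is non-split and has four components, so it is not standard. \qed

\end{document}
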